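\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}

\begin{document}
\begin{center}
Claude\\
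Autonomous unpublished manuscript
\end{center}
\centerline{\large Bernstein-Sato Polynomials with Prescribed Roots}
\bigskip
\begin{quote}\small
{\bf Abstract.} Let $f$ be a complex polynomial. Kashiwara proved that the roots of its Bernstein-Sato polynomial $b_f(s)$ are negative rational numbers. We prove a converse. For any monic polynomial $p(s)$ whose roots are rational and less than $-1$, and for any $\ep>0$, there is $f$ such that $b_f(s)$ is the product of $p(s)$ and a polynomial with all its roots in $(-1-\ep,0)$. If $p(s)$ has simple roots, the hypersurface $f=0$ can be chosen to have only one singular point. The proof determines all the large exponents of the saturated Brieskorn lattice for certain $\mu$-constant deformations built from polynomials of chain type. It also gives semi-weighted-homogeneous polynomials with arbitrarily large gaps between consecutive roots.
\end{quote}

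\sect{Introduction}
Let $f\in\C[x_1,\dots,x_n]$ be nonconstant. Its Bernstein-Sato polynomial $b_f(s)$ is the monic polynomial of least degree with $b_f(s)f^s\in D[s]f^{s+1}$, where $D$ is the Weyl algebra. It is divisible by $s+1$, and its roots are negative rational numbers by Kashiwara \cite{Ka}. There are bounds for the roots and their multiplicities in terms of $n$, see \cite{Sa2}. We ask which polynomials occur when $n$ is free.

Suppose $f$ has an isolated singularity at $0$, and let $\widetilde\Hc''_f$ be the saturation of its Brieskorn lattice \cite{Br}. The eigenvalues of $\dd_tt$ on $\widetilde\Hc''_f/t\widetilde\Hc''_f$, counted with multiplicities, are called the {\it $b$-exponents\/} of $f$. By Malgrange \cite{Ma}, the minimal polynomial of $-\dd_tt$ on this space is the local Bernstein-Sato polynomial divided by $s+1$. The $b$-exponents are obtained from the spectral numbers by subtracting non-negative integers, and these shifts vary in $\mu$-constant families. They have been studied mainly for plane curves, see \cite{Kat}, \cite{Ca}, \cite{Bl}, \cite{AM}. M.~Saito \cite{Sa4} computed them for deformations of polynomials of (nearly) Brieskorn-Pham type. He found special members with one {\it solitary\/} root, lying at distance about $2/7$ from the other roots, and asked in Problem~2 of that paper whether this distance can approach~1.

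Roots usually come in clusters. Since the monodromy is defined over $\Z$, a root $-\al$ is accompanied by a root for each Galois conjugate of $e^{2\pi i\al}$. For a weighted homogeneous isolated singularity, consecutive $b$-exponents differ by at most $1/2$. Half-integral roots can be prescribed by using quadrics and the formula
\begin{equation}
b_{f(x)g(y)}(s)=b_f(s)\,b_g(s)\tag{1}
\end{equation}
for polynomials in disjoint sets of variables, due to Lee \cite{Le} and Shi-Zuo \cite{SZ}. We know of no comparable result for other denominators. Our main theorem says that rationality is the only restriction on the roots to the left of $-1-\ep$.

\hd{Theorem~1.} {\it Let $p(s)$ be a monic polynomial whose roots are rational numbers less than $-1$, with arbitrary multiplicities. For any $\ep>0$ there is a polynomial $f$ such that
$$b_f(s)=p(s)\,c(s),$$
where all the roots of the polynomial $c(s)$ belong to $(-1-\ep,0)$.}
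\medskip

The number $-1$ cannot be replaced by a larger one, since it is always a root. We deduce Theorem~1 from (1) and the following result on isolated singularities.

\hd{Theorem~2.} {\it Let $\ep>0$, and let $\al_1,\dots,\al_\ell$ be rational numbers greater than $1+\ep$, not necessarily distinct. There is a polynomial $f$ such that $\{f=0\}$ is singular only at $0$, and the $b$-exponents of $f$ in $[1+\ep,\infty)$ are exactly $\al_1,\dots,\al_\ell$. The corresponding roots of $b_f(s)$ are simple.}
\medskip

For instance, there is an isolated singularity whose only roots less than $-1.001$ are $-\frac65$ and $-\frac{1000}7$. The polynomials constructed for Theorem~2 are deformations of a polynomial which is not weighted homogeneous. Part of the argument applies, however, to polynomials of {\it nearly Brieskorn-Pham type\/} in the sense of \cite{Sa4}, that is, to isolated singularities defined by $n$ monomials in $n$ variables. It shows that the distance in Saito's problem is unbounded.

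\hd{Theorem~3.} {\it For every odd $n\ges11$ there is a semi-weighted-homogeneous polynomial in $n$ variables, with lowest part of nearly Brieskorn-Pham type, whose only $b$-exponent in $[5,\infty)$ is $n/2$.}
\medskip

We explain the idea of the proof of Theorem~2. A large $b$-exponent corresponds to a vanishing cycle all of whose periods have large order. We start from a singularity with many such cycles, and lower all but $\ell$ of them by adding terms of higher degree.

First we add multiples of certain binomials $v$. This lowers every cycle except for a small Galois-stable family $\ga_\ka$ coming from the loci $v=0$. The mechanism is the one that keeps the class of a subvariety of Hodge type along a Noether-Lefschetz locus, compare \cite{CGGH}.

Next we add, for each $\ka$, one term which lowers $\ga_\ka$ to a level of our choice. The difficulty is that a product of terms intended for other cycles may also lower $\ga_\ka$, and lower it too much. To prevent this we place these terms on different branches of a plane curve. Each $\ga_\ka$ passes over all the branches, so each term can act on it, while products of terms from different branches have high order.

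In Section~1 we construct the cycles $\ga_\ka$ as explicit linear forms, and characterize them by difference equations. In Section~2 we define the deformation and prove the theorems.

\sect{1. Linear forms on Gauss-Manin systems}
In this section we recall how $b$-exponents are read off from asymptotic expansions, and then study the two building blocks of the construction.

\hd{1.1.~Brieskorn lattices.} We refer to \cite{Ma}, \cite{SS}, \cite{Sa1} for the following facts. Let $f$ have an isolated singularity at $0\in\C^n$ with Milnor number $\mu$. Put $\la:=\dd_t$, and let $\widehat\Om^\bullet$ denote the formal differential forms at $0$. The formal Gauss-Manin system
$$\G_f=\widehat\Om^n((\la^{-1}))\big/(\ddd-\la\,\ddd f\wedge)\,\widehat\Om^{n-1}((\la^{-1}))$$
has dimension $\mu$ over $\C((\la^{-1}))$, and $t$ acts on it by $f-\dd/\dd\la$. The completed Brieskorn lattice is the image of $\widehat\Om^n$, and the classes of polynomial forms are dense in it.

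Put $S:=\dd_tt$, and let $\G_f^{(\al)}$ be its generalized eigenspace for $\al\in\Q$. Each element of $\G_f$ is uniquely a convergent sum of elements of the $\G_f^{(\al)}$, called its {\it components of order\/} $\al$. The class $[\om]$ of $\om\in\widehat\Om^n$ has only components of positive order. We identify $\G_f^{(\al)}$ with $\G_f^{(\al-1)}$ by $\la$, call the resulting space $H_{f,\al}$, and put
$$H_f:=\textstyle\bigoplus_{\al\in\Q/\Z}H_{f,\al}.$$
This is the vanishing cohomology, decomposed by the monodromy eigenvalues $e^{-2\pi i\al}$. The operators $S-\al$ induce a nilpotent endomorphism $\Nc$ of $H_f$. Components will be viewed as elements of $H_f$.

Let $L_\al\subset H_{f,\al}$ be the smallest $\Nc$-stable subspace containing the components of order $\al,\al-1,\dots$ of the classes of all monomial forms. The saturation $\widetilde\Hc''_f$ is the smallest $S$-stable lattice containing the Brieskorn lattice. By the Jordan decomposition its completion is $\prod_\al L_\al$, compare \cite[Proposition~1]{Sa4}. Since $t\widetilde\Hc''_f=\la^{-1}\widetilde\Hc''_f$, we get
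\begin{equation}
\text{the multiplicity of $\al$ as a $b$-exponent is }\dim L_\al/L_{\al-1}.\tag{1.1.1}
\end{equation}
If $\al\ne1$ and $\Nc$ vanishes on this quotient, then $-\al$ is at most a simple root of $b_f(s)$.

For a sum of functions in disjoint variables, $\G_f$ and $H_f$ are the tensor products of those of the summands, and orders add. Suppose $f$ is weighted homogeneous of degree 1. Then the class of a homogeneous form $\om$ has a single component, of order $\deg\om$ (differentials are counted in the degree). In this case $H_f$ is the quotient of the polynomial $n$-forms by the image of $\ddd-\ddd f\wedge$, and is spanned by any set of monomial forms spanning the Jacobian ring.

\hd{1.2.~A difference equation.} The following lemma is used in both building blocks.

\hd{Lemma~1.2.} {\it Let $j\ges0$ and $e\ges16(j+1)$ be integers, $\si\in[\frac54,\frac94)$, and $\be\in\Q$. Put $z_p=(p-\be)/e$. Let $P$ be a function on $\{z_p\mid p\in\Z,\ 1\les p\les 9e/8\}$ whose $j$-th differences with respect to $p$ vanish. Assume
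\begin{equation}
(z+1-\si)P(z+1)=zP(z)\tag{1.2.1}
\end{equation}
for $z=z_p$, $1\les p\les e/8$, with at most one exception. Then $P=0$ if $\si\ne2$, and $P$ is a multiple of $z-1$ if $\si=2$.}

\medskip\noindent{\it Proof.} The function $P$ is a polynomial of degree less than $j$. Equation (1.2.1) holds at more than $j$ points, hence identically. If $P\ne0$ has degree $d$, the coefficient of $z^d$ gives $\si=d+1$. So $\si=2$ and $d=1$. Setting $z=0$ gives $P(1)=0$.\qed

\hd{1.3.~Polynomials of chain type.} Let $N\ges2$ and $m=2M+1$. Let $e,a_1,\dots,a_m\ges2$ be integers with
\begin{equation}
a_i\equiv1\ \ (1\les i<m),\qquad a_m\equiv0\pmod N.\tag{1.3.1}
\end{equation}
Put $x_0=u$, $a_0=e$, and
\begin{equation}
F=u^e-w^{Ne}+\textstyle\sum_{i=1}^mx_{i-1}x_i^{a_i},\qquad v=u-w^N.\tag{1.3.2}
\end{equation}
Then $F$ is weighted homogeneous of degree 1 with an isolated singularity, and $v$ is homogeneous of degree $1/e$.

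Consider a monomial form $\om=w^{l-1}\prod_{i=0}^mx_i^{\nu_i-1}\ddd w\wedge\ddd x$. We define numbers $\be_i,B,\si,W$ by
$$a_i\be_i+\be_{i+1}=\nu_i\quad(0\les i\les m),\qquad\be_{m+1}=0,$$
$$B=l/Ne,\qquad\si=\be_0+B,\qquad W=\textstyle\sum_{i\ges2}\be_i.$$
Then $\deg\om=\si+\be_1+W$. The $\be_i$ and $W$ are linear functions of $\nu$, and we use them for any $\nu\ges0$. The function $W$ involves only $\nu_2,\dots,\nu_m$, and by induction on $i$ the coefficient of $\nu_i$ lies in $[\frac1{2a_i},\frac1{a_i}]$. Since $|\be_i|\les\sum_{i'\ges i}\nu_{i'}/a_{i'}$, we get for $\nu\ges0$
\begin{equation}
|\be_i-\nu_i/a_i|\les2W/a_i\qquad(i\ges1).\tag{1.3.3}
\end{equation}

Put $T_0=u^e$, $T_i=x_{i-1}x_i^{a_i}$, and $T_{m+1}=0$. The relations defining $H_F$ are
$$\nu_i[\om]=a_i[T_i\om]+[T_{i+1}\om],\qquad l\,[\om]=-Ne\,[w^{Ne}\om],$$
where $\nu_i=0$, respectively $l=0$, is allowed. For $l,\nu_0,\dots,\nu_m\ges1$ they give
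\begin{equation}
[T_i\om]=\be_i[\om],\qquad[w^{Ne}\om]=-B[\om].\tag{1.3.4}
\end{equation}

For $0<k<N$ and $1\les i\les m$, put $b_{k,i}=k/N$ if $i$ is odd, and $b_{k,i}=1-k/N$ if $i$ is even. If $\be_1\equiv k/N$ mod $\Z$, then $\be_i\equiv b_{k,i}$ for all $i\ges1$ by (1.3.1), and $\be_0\notin\Z$. We define
$$\ga_k(\om)=\frac{\prod_{i=0}^m\Gamma(\be_i)}{\Gamma(1-B)}\quad\text{if $\be_1\equiv k/N$ mod $\Z$ and $\si\in\Z$},$$
and $\ga_k(\om)=0$ otherwise. This satisfies the defining relations, so $\ga_k$ is a linear form on $H_F$. (Such products are familiar as periods of Fermat hypersurfaces, see \cite[\S7]{De}.) By (1.3.1) there is a monomial form $\om^k$ with
$$\be_i=b_{k,i}\ \ (i\ges1),\qquad\nu_0=1,\qquad l=Ne-N+k.$$
We denote its exponents by $\nu_i^k$. It has $\si=1$, so $\ga_{k'}(\om^k)\ne0$ if and only if $k'=k$.

\hd{Lemma~1.3a.} {\it If $\om$ is a monomial form and $\ga_k(v^j\om)\ne0$, then}
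$$\deg(v^j\om)-j\ges1+\min(\be_1,k/N)+W.$$

\noindent{\it Proof.} The terms of $v^j\om$ have the same $\be_i$ for $i\ges1$, and the same $\si$, which must be an integer. Up to a constant, $\ga_k(v^j\om)$ is a $j$-th difference of $\Gamma(z)/\Gamma(z+1-\si)$ with step $1/e$. If $\si\ges1$, this function is a polynomial of degree $\si-1$. Hence $\si\ges j+1$, and the assertion follows. If $\si\les0$, then $e\si=\nu_0+j-\be_1+l/N$ gives
$$\si+\be_1-j=\nu_0+l/N-(e-1)\si>1.$$
The left side is congruent to $k/N$, so it is at least $1+k/N$.\qed
\medskip

We call a monomial form {\it reduced\/} if $\nu_i\les a_i$ for $i\ges1$, $\si<\frac94$, and $B>\frac1{16}$.

\hd{Lemma~1.3b.} {\it The reduced forms span $H_F$. Let $\ga$ be a linear form on $H_F$. Assume that for each $(\nu_1,\dots,\nu_m)\in\prod_i[1,a_i]$ there is $j\ges0$, with $16(j+1)\les e$, such that $\ga(v^j\om)=0$ for all reduced forms $\om$ with these exponents. Then $\ga$ is a linear combination of the $\ga_k$.}

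\medskip\noindent{\it Proof.} The Jacobian ideal contains $u^e$ and $w^{Ne-1}$, and $\dd F/\dd x_{i-1}$ expresses $x_i^{a_i}$ in terms of variables of smaller index. So $H_F$ is spanned by the forms with $l<Ne$ and $\nu_i\les a_i$ for all $i\ges0$, compare \cite{Kr}. These have $\be_i\in[0,1]$ and $0<\si<2$.

Suppose such a form has $\be_1\in\Z$. Then $\be_i\in\Z$ for all $i\ges1$. Descending from the odd index $m$, we find $(\be_i,\nu_i)=(1,a_i)$ for odd $i$, and $(\be_i,\nu_i)=(0,1)$ for even $i\ges2$. If $\nu_0=1$, then $\si=B\notin\Z$. If $\nu_0\ges2$, the monomial is divisible by $x_0x_1^{a_1-1}x_3^{a_3-1}\cdots x_m^{a_m-1}$. This belongs to the Jacobian ideal, as one sees by using the derivatives with respect to $x_1,x_3,\dots,x_m$ in turn. We discard the latter forms.

By (1.3.4) we may multiply each remaining form by a power of $w^{Ne}$ so that $\si\in[\frac54,\frac94)$. We obtain a spanning set $\mathcal B$ of reduced forms with $\nu_0\les e$, in which $\si\in\Z$ implies $\be_1\notin\Z$.

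For $\om\in\mathcal B$ and $1\les p\les9e/8$, put $\om_p=(u/w^N)^{p-\nu_0}\om$. This form has $\be_0=z_p:=(p-\be_1)/e$ and $B=\si-z_p\ges\frac18$. Put $P(z_p)=\ga(\om_p)$. The $j$-th differences of $P$ are the numbers $\ga(v^jw^{-Nj}\om_p)$, which vanish by hypothesis. For $p\les e/8$, equation (1.2.1) follows from (1.3.4) applied to $w^{-Ne}\om_p$. By Lemma~1.2 we get $\ga(\om)=0$ unless $\si=2$.

If $\si=2$, then $\be_1\equiv l/N$ mod $\Z$, so $\be_i=b_{k,i}$ $(i\ges1)$ for some $k$. The elements of $\mathcal B$ with $\si=2$ and given $k$ therefore belong to a single sequence $\om_p$. On this sequence $\ga$ is a multiple of $z_p-1$, and $\ga_k$ is a nonzero multiple of $z_p-1$. So $\ga$ agrees on $\mathcal B$ with a linear combination of the $\ga_k$.\qed

\hd{Remark~1.3.} We also need the simpler polynomial $F_0=u^q-w^q$, with $v_0=u-w$. For $\om=u^{\nu-1}w^{l-1}\ddd u\wedge\ddd w$ put $\ga_0(\om)=\Gamma(\nu/q)/\Gamma(1-l/q)$ if $q$ divides $\nu+l$, and $\ga_0(\om)=0$ otherwise. This is a linear form on $H_{F_0}$. As in Lemma~1.3a, $\ga_0(v_0^j\om)\ne0$ implies $\deg(v_0^j\om)\ges j+1$.

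\hd{1.4.~A plane curve with many branches.} Let $b,r\ges2$, and let $q>br$ be prime to $br$. Put
$$\rho=\textstyle\prod_{c=1}^r(y-cw),\qquad\rho_c=\rho/(y-cw),\qquad\Psi=-\rho^b-w^q.$$
So $\Psi$ is the pullback of $\overline\Psi=-\eta^b-w^q$ by $\eta=\rho(w,y)$. We put $\deg\eta=\deg\rho=1/b$ and $\deg w=1/q$. The usual degree in $(w,y)$ is called the {\it ordinary\/} degree.

Let $\theta=w\dd_w+y\dd_y$, and let $\om$ be a homogeneous 2-form of ordinary degree $k$. In $\G_\Psi$ we have $\la[\Psi\om]=S[\om]$ and $\la[\theta(\Psi)\om]=k[\om]$. Hence
\begin{equation}
\la[\rho^b\om]=\frac{k-qS}{q-br}\,[\om],\qquad\la[w^q\om]=\frac{brS-k}{q-br}\,[\om].\tag{1.4.1}
\end{equation}
In particular, for any formal 2-form $\om$,
\begin{equation}
\text{the components of $[\rho^dw^l\om]$ have order greater than }d/b+l/q-2.\tag{1.4.2}
\end{equation}
Below we write $[\phi]$ for $[\phi\,\ddd y\wedge\ddd w]$.

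\hd{Lemma~1.4a.} {\it The space $H_\Psi$ is generated over $\C[\Nc]$ by the components of order at most $d/b+l/q+3/b$ of the classes $[\rho^dw^ly^i]$ with $0\les d<b$, $0\les l<q$, $0\les i<r$.}

\medskip\noindent{\it Proof.} Let $V$ be the submodule they generate. By (1.4.1), dropping the conditions $d<b$ and $l<q$ does not enlarge $V$. Let $\phi$ be homogeneous of ordinary degree $a$. Expanding $\phi$ in the products $\rho^{d'}w^ly^i$ with $i<r$, and using $r/q<1/b$, we see that
\begin{equation}
\text{$V$ contains the components of $[\rho^d\phi]$ of order at most }d/b+a/q+2/b.\tag{1.4.3}
\end{equation}
We must show that $V$ contains the component of $[\rho^d\phi]$ of any order $\al$. Put $k=dr+a+2$. If $\al>k/br$, then by (1.4.1) we may replace $(\phi,\al,k)$ by $(w^q\phi,\al+1,k+q)$. This decreases $\al-k/br$ by a fixed positive amount. So we may assume $\al\les k/br$.

We now fix $\al,k$ and use induction on $a$. If $a\les2r-2$, then (1.4.3) applies. Otherwise $\phi=\phi_1\rho_y+\phi_2\rho$ with $\phi_1,\phi_2$ homogeneous, since $\rho$ and $\rho_y=\dd_y\rho$ are coprime. The induction hypothesis covers the second term. For the first, the relation obtained by applying $\dd_y-\la\dd_y\Psi$ to $\rho^{d+1}\phi_1$ reads
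$$\Bigl(d+1+b\,\frac{k-qS}{q-br}\Bigr)[\rho^d\phi_1\rho_y]=-[\rho^{d+1}\dd_y\phi_1].$$
If the operator on the left is invertible in order $\al$, the induction hypothesis applies. If it is not, then $\al=(d+1)/b+(a+2-r)/q$, and (1.4.3) applies.\qed
\medskip

Along the line $y=cw$, $w\ne0$, we can use $(\eta,w)$ as coordinates. A form then expands as
$$\phi\,\ddd y\wedge\ddd w=\textstyle\sum_{d\ges0}\bigl({\rm Res}_{y=cw}\,\phi\rho^{-d-1}\ddd y\bigr)\,\eta^d\,\ddd\eta\wedge\ddd w.$$
For homogeneous $\phi$ the terms are Laurent monomials, whose degrees increase with $d$ in steps of $1/b-r/q>0$. We assign a class in $\G_{\overline\Psi}$ to $\eta^dw^{l-1}\ddd\eta\wedge\ddd w$ for every $l\in\Z$. It is $0$ if $q\,|\,l$, and is otherwise determined by the relation $l[\eta^dw^{l-1}]=-q\la[\eta^dw^{l+q-1}]$. This assignment extends the usual one, and kills the image of $\ddd-\la\,\ddd\overline\Psi\wedge$. We thus obtain maps
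$$R_c:\G_\Psi\to\G_{\overline\Psi}$$
commuting with $t$ and $\la$, and hence maps $R_c:H_\Psi\to H_{\overline\Psi}$.

Put $\Tr=\sum_cR_c$. Since $\rho$ is monic in $y$, the sum over $c$ of the above residues is a polynomial in $w$, which vanishes for large $d$. So $\Tr$ {\it is induced by a $\C[\eta,w]$-linear map from polynomial forms to polynomial forms.} This is not true of the individual $R_c$.

For a homogeneous polynomial form $\Om$ in $(\eta,w)$, replace $\eta$ by $\rho$ and $\ddd\eta$ by $\rho_c\,\ddd y$. Let $\langle\Om\rangle_c\in H_\Psi$ be the component of order $\deg\Om$ of the resulting class. The terms with $d=0$ in the expansions of $\rho_c\,\ddd y$ give
\begin{equation}
R_c\langle\Om\rangle_c=[\Om],\qquad R_{c'}\langle\Om\rangle_c=0\quad(c'\ne c).\tag{1.4.4}
\end{equation}
We keep the notation $R_c$, $\Tr$, $\langle\ \rangle_c$ when further variables are added.

Write $H_\Psi=H^0\oplus H^1$, where $H^0$ is the sum of the $H_{\Psi,\al}$ with $\al\in\frac1{br}\Z$ and $H^1$ is the sum of the others. The first blow-up of $\Psi=0$ has an exceptional curve of multiplicity $br$ with $r$ special points. Resolving each of them gives one rupture curve of multiplicity $bq$ and one end curve of multiplicity $q$. By A'Campo's formula \cite{AC}, the monodromy has characteristic polynomial
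$$(X-1)(X^{br}-1)^{r-2}\bigl((X^{bq}-1)/(X^q-1)\bigr)^r.$$
So $\dim H^1=r(b-1)(q-1)=r\dim H_{\overline\Psi}$. The $R_c$ vanish on $H^0$, since no order occurring for $\overline\Psi$ belongs to $\frac1{br}\Z$. Together with (1.4.4) this shows that
\begin{equation}
(R_c)_c:H^1\to(H_{\overline\Psi})^r\quad\text{is an isomorphism.}\tag{1.4.5}
\end{equation}

We now add a variable $u$ of degree $1/q$. Note that $u^q+\overline\Psi=F_0-\eta^b$.

\hd{Lemma~1.4b.} {\it Let $j\ges0$ with $16(j+1)\les q$, and let $\ga$ be a linear form on $H_{u^q+\Psi}$. For every monomial $h$ in $u,w,\rho$ with $\deg h\les4$ and every $\psi\in\C[w,y]$, consider the components of order at most $\deg(v_0^jh)+4/b$ of
$$[v_0^j\,h\,\psi\,\ddd u\wedge\ddd y\wedge\ddd w].$$
Assume $\ga$ kills the $\C[\Nc]$-module they generate. Then $\ga=(\ga_0\otimes\ga')\circ\Tr$ for a linear form $\ga'$ on $H_{-\eta^b}$.}

\medskip\noindent{\it Proof.} We omit the differentials. Fix $c$, an integer $0<d<b$, and $\si\in\frac1q\Z\cap[\frac54,\frac94)$. Put
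$$P(p/q)=\ga\bigl(\langle u^{p-1}w^{q\si-p-1}\eta^{d-1}\rangle_c\bigr)\qquad(1\les p\les9q/8).$$
The $j$-th differences of $P$ vanish by hypothesis. For $q\nmid l$, the elements $\langle w^{l-1}\eta^{d-1}\rangle_c$ belong to $H^1$. By (1.4.4) and (1.4.5), replacing $l$ by $l+q$ multiplies them by $-l/q$. So (1.2.1) holds for $p\les q/8$ with at most one exception. As $c,d,\si,p$ vary, the elements considered with $q\nmid q\si-p$ span $H_{u^q}\otimes H^1$. Lemma~1.2 therefore gives
\begin{equation}
\ga=\textstyle\sum_c(\ga_0\otimes\ga'_c)\circ R_c\quad\text{on }H_{u^q}\otimes H^1\tag{1.4.6}
\end{equation}
for some linear forms $\ga'_c$ on $H_{-\eta^b}$. The right side vanishes in orders outside $\frac1b\Z$.

Next let $\xi\in H^0$ be one of the generators in Lemma~1.4a, say the component of order $\tau$ of $[\rho^dw^ly^i]$. Let $j<p\les j+q$ with $q\nmid p$. The component of order $\tau+p/q$ of $[v_0^ju^{p-1-j}\rho^dw^ly^i]$ is the sum of $[u^{p-1}]\otimes\xi$ and terms whose second factors have order $\tau+j'/q$ with $1\les j'\les j$. These terms belong to $H_{u^q}\otimes H^1$. They are killed by $\ga$, as are their images under powers of $\Nc$, because $\tau+p/q\notin\frac1b\Z$. By the hypothesis and Lemma~1.4a, $\ga$ vanishes on $H_{u^q}\otimes H^0$. So (1.4.6) holds on the whole space.

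It remains to show that $\ga'_c=\ga'_{c'}$ for $c\ne c'$. If $j=0$, both vanish. For $j\ges1$ we apply the hypothesis to the polynomial $\psi=(\rho_c-\rho_{c'})/w$ and to the component of order $1+d/b$ of
$$[v_0^j\,u^{q-1-j}\rho^{d-1}\psi]=\textstyle\sum_{i=0}^j(-1)^i\binom ji[u^{q-1-i}w^i\rho^{d-1}\psi].$$
The term with $i=0$ is zero, since $[u^{q-1}]=0$. For $i\ges1$ we have $\ga_0(u^{q-1-i}w^{i-1})=1$. Thus (1.4.6) gives
$$0=\textstyle\sum_{i=1}^j(-1)^i\binom ji\,(\ga'_c-\ga'_{c'})(\eta^{d-1})=-(\ga'_c-\ga'_{c'})(\eta^{d-1}).$$
This holds for all $0<d<b$, and proves the lemma.\qed

\sect{2. Proofs of the theorems}
In this section we construct the singularity of Theorem~2 and compute its spaces $L_\be$ for $\be\ges\ep$. Theorems~1 and 3 are treated at the end.

\hd{2.1.~The construction.} We may assume $\ep<\frac14$. Put $\de=\ep/100$, and choose positive integers $R\ges\max_i\al_i$ and $T\ges3R/\de$. Choose a multiple $N$ of $T!$ such that all the $N\al_i$ are even integers and $\Z/N\Z$ has at least $\ell$ units. Put
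$$K=\{\ka=(k_1,k_2)\mid0<k_1,k_2<N\},\qquad r=|K|.$$
We identify $K$ with $\{1,\dots,r\}$, so that $\rho_\ka$ is defined as in 1.4.

Choose distinct elements $\ka_1,\dots,\ka_\ell\in K$ such that $\ka_i=(k_1,k_2)$ satisfies
$$\gcd(k_2,N)=1,\qquad(k_1+k_2)/N\equiv\al_i\pmod\Z.$$
This is possible since $N\al_i-k_2$ is odd, hence nonzero mod $N$. We call these elements {\it special.} Put $\chi_{\ka_i}=\al_i-\frac12$, and $\chi_\ka=\de$ for the other $\ka$. Choose $M>8NT$, and put $m=2M+1$.

Let $A$ be an integer, sufficiently large in terms of the data chosen so far. The constants in the symbols $O(\,\cdot\,)$ will depend only on these data. Choose $a_1,\dots,a_m\ges A$ satisfying (1.3.1). Choose $e_1\ges A$, put $b=Ne_1$, and choose $q\ges Abr$ prime to $br$. Let $e_2$ be a multiple of $A$. It is chosen last, and is sufficiently large in terms of everything else.

For $s=1,2$, let $F_s$ and $v_s$ be the polynomials (1.3.2) with $e=e_s$, in variables $w_s,u_s,x_{s,1},\dots,x_{s,m}$. We write $\eta$ for $w_1$. With $F_0(u,w)$ as in Remark~1.3, put
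$$\overline F=F_0+F_1+F_2.$$
The symbol $\deg$ refers to the weights of $\overline F$. Let $f_0$ be obtained from $\overline F$ by the substitution $\eta=\rho(w,y)$. Then $f_0=\Psi(w,y)+F'$, where $F'$ is weighted homogeneous with an isolated singularity in the remaining variables. Let $\vol$ be the product of the differentials of the variables of $f_0$. We define linear forms on $H_{f_0}$ by
$$\ga_\ka=(\ga_0\otimes\ga_{k_1}\otimes\ga_{k_2})\circ\Tr\qquad(\ka=(k_1,k_2)\in K).$$
The form $\ga_\ka$ vanishes in orders not congruent to $(k_1+k_2)/N$. It also vanishes on the image of $\Nc$, since $\Nc=0$ on $H_{\overline F}$.

By a {\it letter\/} we mean one of
$$x_{s,i}\ \ (i\ges1),\qquad u,\quad w,\quad u_1,\quad\eta,\quad u_2^{e_2/A},\quad w_2^{Ne_2/A}.$$
For a product $h$ of letters, let $|h|$ be the limit of $\deg h$ as $e_2\to\infty$. Each letter has limit degree in $(0,1/A]$. Let $(G_i)$ be the following finite list of polynomials, where $\eta=\rho$. Its index set does not depend on $e_2$.

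\medskip\noindent
(a) The products $v_sh$, where $s\in\{0,1,2\}$ and $h$ is a monomial in the $x_{1,i},x_{2,i}$ $(i\ges1)$ with $1<|h|\les1+1/A$.

\smallskip\noindent
(b) The products $h$ of letters with $1+\de<|h|\les1+2\de$.

\smallskip\noindent
(c) For each $\ka=(k_1,k_2)\in K$, the polynomial
$$G_\ka=\rho_\ka^{\,b}\,w^{\lceil q\chi_\ka/2M\rceil}\,x^{[\ka]},\qquad x^{[\ka]}=\prod_{s=1}^2\,\prod_{i=2}^mx_{s,i}^{\lfloor(\nu_i^{k_s}-1)/2M\rfloor}.$$

\noindent
The factor $\rho_\ka^{\,b}$ is not counted in $\deg G_\ka$. For an exponent vector of the $x_{s,i}$, we write $\be_{s,i}$ for the numbers $\be_i$ of the $s$-th chain, and $W$ for the sum of the two functions $W$. By (1.3.3), the exponent vector $[\ka]$ satisfies
\begin{equation}
\be_{s,i}([\ka])=\frac{b_{k_s,i}}{2M}+O(1/A)\ \ (i\ges2),\qquad W([\ka])=1+O(1/A).\tag{2.1.1}
\end{equation}

With integers $E_i\ges0$ to be specified in 2.2 (before $e_2$), put
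$$g_i=w_2^{E_i}G_i,\qquad\ep_i=\deg g_i-1,\qquad g=\textstyle\sum_ig_i,\qquad f=f_0+g.$$
For the three types we have respectively
\begin{equation}
0<\ep_i=O(1/A),\qquad\ep_i>\de,\qquad\ep_\ka=\chi_\ka/2M+O(1/A)\ges\de/4M.\tag{2.1.2}
\end{equation}
The limits $\overline\ep_i$ of the $\ep_i$ as $e_2\to\infty$ are positive and independent of the $E_i$.

\hd{2.2.~Asymptotic expansions.} We compare $f$ with $f_0$ by means of the operator $e^{-\la g}$, as in \cite{LLS}, \cite{Sa3}. For a multi-index $J=(J_i)$ put $g^J=\prod_ig_i^{J_i}$ and $|J|=\sum_iJ_i$.

\hd{Lemma~2.2a.} {\it The polynomial $f$ has an isolated singularity at $0$, and the formula
$$\Phi([\om])=\textstyle\sum_J(-\la)^{|J|}[g^J\om]/J!$$
defines an isomorphism $\G_f\to\G_{f_0}$ commuting with $t$ and $\la$.}

\medskip\noindent{\it Proof.} We first show that the family $f_0+\tau g$ $(\tau\in\C)$ has isolated singularities at $0$ with constant Milnor number. Otherwise there is a holomorphic arc of pairs consisting of a value of $\tau$ and a nonzero critical point of $f_0+\tau g$, with the point tending to $0$. Along this arc, let $\varrho$ be the minimum of ${\rm ord}(z)/\deg z$ over the variables $z$ of $\overline F$. It is finite and positive.

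Since all $\ep_i>0$, both $g$ and $\theta(g)$ have order greater than $\varrho$. For each variable $z$ of $F'$, the function $\dd_zF'=-\tau\dd_zg$ has order greater than $\varrho(1-\deg z)$. As $F'$ is weighted homogeneous with an isolated singularity, none of its variables attains the minimum $\varrho$. So $F'$ has order greater than $\varrho$. The same holds for $f_0+\tau g$, whose derivative along the arc is $\tau'g$. Hence $\Psi$ and $\theta(\Psi)=-\tau\theta(g)$ have order greater than $\varrho$, and so have their linear combinations $\rho^b$ and $w^q$. Thus no variable attains the minimum, a contradiction.

By (1.4.2), for any formal form $\om$,
\begin{equation}
\text{the components of $\la^{|J|}[g^J\om]$ have order greater than }\textstyle\sum_iJ_i\ep_i-2.\tag{2.2.1}
\end{equation}
So the series converges. Multiplication by $e^{-\la g}$ transforms $\ddd-\la\,\ddd f\wedge$ and $f-\dd/\dd\la$ into the same operators for $f_0$. Hence $\Phi$ is well defined and commutes with $t$. Its image is a subspace of a finite-dimensional space over $\C((\la^{-1}))$, so it is closed. By (2.2.1), the images of $\sum_{i\les k}(\la g)^i\om/i!$ tend to $[\om]$ as $k\to\infty$. So $\Phi$ is surjective, and it is bijective since the dimensions agree.\qed
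\medskip

We use $\Phi$ to view the spaces $L_\be$ of $f$ as subspaces of $H_{f_0,\be}$. Let $L'_\be\subset H_{f_0,\be}$ be the $\C[\Nc]$-module generated by the components of order $\be,\be-1,\dots$ of the {\it individual\/} terms $\la^{|J|}[g^J\om]$, for all $J$ and all monomial forms $\om$. Clearly $L_\be\subset L'_\be$.

\hd{Lemma~2.2b.} {\it For suitable $E_i$ and all sufficiently large $e_2$, we have $L_\be=L'_\be$ for $\be\les R+1$.}

\medskip\noindent{\it Proof.} Let $\mathcal J$ be the finite set of $J$ with $\sum_iJ_i\overline\ep_i\les2(R+3)$. It does not depend on the $E_i$ or on $e_2$. For large $e_2$, only terms with $J\in\mathcal J$ have components of order at most $R+1$, by (2.2.1).

The factor of $g_i$ in the variables of $F_2$ has degree $d_i+\zeta_i/e_2$, where the rational numbers $d_i$ and $\zeta_i-E_i/N$ do not depend on the $E_i$ or on $e_2$. Choose $(E_i)$ outside finitely many hyperplanes, so that $\zeta(J)=\sum_iJ_i\zeta_i$ is injective on $\mathcal J$.

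Let $\om$ be a monomial form, and let $\om_2$ be its factor in the variables of $F_2$. The orders of the components of $\la^{|J|}[g^J\om]$ belong to
$$\deg\om_2+\zeta(J)/e_2+\tfrac1{D}\Z,$$
where the integer $D$ is independent of $\om$, $J$ and $e_2$. For large $e_2$ these sets are disjoint for distinct $J\in\mathcal J$. So each nonzero component of order at most $R+1$ of a term is, up to a nonzero constant, a component of $\Phi([\om])$.\qed

\hd{2.3.~Lowering the orders.} The terms of type (b) remove, at a small cost, almost all of any monomial factor of bounded degree.

\hd{Lemma~2.3.} {\it Let $|J|\les2m$ and $\psi\in\C[w,y]$. Let $h$ be a monomial in the variables of $\overline F$ which has degree at most $10$ and is divisible by $w_2^{Ne_2/A}$. Then each component of order at most $\deg(G^Jh)+\de$ of $[G^Jh\,\psi\,\vol]$ belongs to $L'_\be$ for some}
$$\be<1+\ep/2+\textstyle\sum_iJ_i\ep_i.$$

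\noindent{\it Proof.} Set aside one factor $w_2^{Ne_2/A}$ of $h$, and powers of $u_2,w_2$ of degree less than $1/A$ each, so that the rest is a product of letters. Split off from the latter as many factors of type (b) as possible. We get $h=h_1\cdots h_k\,h'$ with $k\les10$, where the $h_i$ are of type (b), $\deg h'<1+2\de$, and $w_2^{Ne_2/A}$ divides $h'$. For large $e_2$ this power of $w_2$ supplies all the needed factors $w_2^{E_i}$. Hence $G^Jh\,\psi\,\vol=g^{J'}\om$, where $|J'|=|J|+k$ and $\om$ is a polynomial form. The given component is then a component of $\la^{|J'|}[g^{J'}\om]$ of order at most
$$\deg(G^Jh)+\de-|J|-k<\textstyle\sum_iJ_i\ep_i+1+30\de.$$
Since $30\de<\ep/2$, the lemma follows.\qed

\hd{Proposition~2.3.} {\it Let $\ep\les\be\les R+1$. Every linear form on $H_{f_0,\be}$ vanishing on $L_\be$ is a linear combination of the $\ga_{\ka_i}$ with $\al_i\in\be+\Z_{>0}$. Moreover, the $\ga_\ka$ are linearly independent.}

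\medskip\noindent{\it Proof.} Let $\ga$ be such a form, extended by zero to $H_{f_0}$. If $\be'<1+\ep$ and $\be'\equiv\be$ mod $\Z$, then $\be'\les\be$. So by Lemma~2.2b
\begin{equation}
\ga(L'_{\be'})=0\quad\text{for all }\be'<1+\ep.\tag{2.3.1}
\end{equation}

Consider a monomial $\prod_{s}\prod_{i\ges1}x_{s,i}^{\nu_{s,i}-1}$ with $1\les\nu_{s,i}\les a_i$. Write it as $h_1\cdots h_j\,h'$, with $1<|h_i|\les1+1/A$ and $|h'|\les1$. Here $j=j(\nu)\les2m$, so $16(j+1)\les A$. For each $s\in\{0,1,2\}$, the product $v_s^jh_1\cdots h_j$ is a product $G^J$ of terms of type (a), and $\sum_iJ_i\ep_i=O(1/A)<\ep/2$. Thus (2.3.1) applies to the components given by Lemma~2.3 for this $J$.

We have $H_{f_0}=H_{u^q+\Psi}\otimes H_{F_1+\eta^b}\otimes H_{F_2}$. The second factor is spanned by monomial forms in $u_1,x_{1,1},\dots,x_{1,m}$ with $\nu_{1,0}\les e_1$ and $\nu_{1,i}\les a_i$, as in the proof of Lemma~1.3b. The third factor is spanned by reduced forms, and these are divisible by $w_2^{Ne_2/A}$. Fix one form of each kind. The induced linear form on $H_{u^q+\Psi}$ satisfies the hypothesis of Lemma~1.4b with $j=j(\nu)$. Indeed, the monomial left after removing $G^J$ has degree at most $1+1+4+\frac94+O(1/A)<10$, and the orders in question exceed the degree of the full monomial expression by at most $O(1/A)<\de$, so Lemma~2.3 applies. It follows that
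$$\ga=(\ga_0\otimes\ga')\circ\Tr$$
for a linear form $\ga'$ on $H_{F_1}\otimes H_{F_2}$.

Let $\om_1,\om_2$ be reduced forms for $F_1,F_2$, let $j=j(\nu)$, and let $s\in\{1,2\}$. Put
$$\Om=v_s^j\,w^{q-2}\ddd u\wedge\ddd w\wedge\om_1\wedge\om_2.$$
Lemma~2.3, with $\psi=\rho_c$, shows in the same way that $\ga\langle\Om\rangle_c=0$. By (1.4.4) this means $\ga'(v_s^j\,\om_1\wedge\om_2)=0$. Applying Lemma~1.3b to each of the two factors, we conclude that $\ga$ is a linear combination of the $\ga_\ka$.

Finally fix $\ka=(k_1,k_2)$. Put $\si=\lceil\chi_\ka\rceil+1$, $L=2Mb$, and
$$\Om_\ka=w^{\si q-2}\ddd u\wedge\ddd w\wedge\om^{k_1}\wedge\om^{k_2}.$$
In this form replace $\eta$ by $\rho$ and $\ddd\eta$ by $w^{-(r-1)(L-1)}\rho_\ka^{\,L}\,\ddd y$. Since $rL/q=O(1/A)$, the result is $\pm G_\ka^{2M}h\,\vol$, where $h$ is a monomial of degree at most $7$ divisible by $w_2^{Ne_2/A}$. Also $\deg\Om_\ka=\deg(G_\ka^{2M}h)+O(1/A)$. The trace of the new form is the sum of a nonzero multiple of $\Om_\ka$ and terms of higher degree. So its component $\xi_\ka$ of order $\deg\Om_\ka$ satisfies
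$$\ga_{\ka'}(\xi_\ka)\ne0\iff\ka'=\ka.$$
This proves the linear independence.

By Lemma~2.3 and (2.1.2), we have $\xi_\ka\in L'_{\be'}$ for some $\be'\equiv(k_1+k_2)/N$ with
$$\be'<1+\ep/2+\chi_\ka+O(1/A).$$
If $\ka$ is not special, then $\be'<1+\ep$, so $\ga_\ka$ does not occur in $\ga$. If $\ka=\ka_i$, then $\be'<\al_i+1$ and $\be'\equiv\al_i$, so $\be'\les\al_i$. Hence $\ga_{\ka_i}$ can occur in $\ga$ only if $\al_i\in\be+\Z_{>0}$.\qed

\hd{2.4.~The special linear forms.} We now show that no product of the $g_i$ lowers a special form further than intended.

\hd{Proposition~2.4.} {\it If $\ka_i$ is special, then $\ga_{\ka_i}$ vanishes on $L'_{\al_i-1}$.}

\medskip\noindent{\it Proof.} Write $\al=\al_i$ and $\ka_i=\ka^0=(k_1^0,k_2^0)$. Suppose $\ga_{\ka^0}$ is nonzero on a component of order $\tau\les\al-1$ of a term $\la^{|J|}[g^J\om]$. In $g^J$, let $j_s$ be the number of factors of type (a) involving $v_s$, let $j'$ be the number of factors of type (b), and let $j''$ be the number of factors of type (c). Choose $\ka=(k_1,k_2)$ with $J_\ka$ maximal, and put $d=j''-J_\ka$.

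The product $\prod_{\ka'}\rho_{\ka'}^{\,bJ_{\ka'}}$ is divisible by $\rho^{bd}$. The trace is linear over the polynomial ring of $\overline F$, and takes polynomial forms to polynomial forms. Hence there is a monomial form $\Om$ in the variables of $\overline F$, divisible by the product of $\eta^{bd}$ and the monomial factors of $g^J$, such that
$$(\ga_0\otimes\ga_{k_1^0}\otimes\ga_{k_2^0})(v_0^{j_0}v_1^{j_1}v_2^{j_2}\Om)\ne0,\qquad\tau=\deg(v_0^{j_0}v_1^{j_1}v_2^{j_2}\Om)-|J|.$$
The divisibility gives
\begin{equation}
R\ges\tau\ges d+\textstyle\sum_iJ_i\ep_i.\tag{2.4.1}
\end{equation}
By (2.1.2) we deduce
$$d\les R,\qquad j'\les R/\de,\qquad j''\les4MR/\de.$$

Let $\nu$ be the exponent vector of $\Om$ in the $x_{s,i}$. Lemma~1.3a, Remark~1.3 and (1.3.3) give
$$\tau\ges(1-2/A)\,W(\nu)-j'-j''.$$
In particular $W(\nu)=O(1)$. Write $\nu=J_\ka[\ka]+\nu'$ with $\nu'\ges0$. By (2.1.1),
$$W(\nu')\les R+j'+d+O(1/A)<T.$$

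The number $W(\nu')$ is the sum of the $\be_{s,i}(\nu')$ with $i\ges2$. Divide these into $M$ groups of four, given by $s\in\{1,2\}$ and $i\in\{2p,2p+1\}$. In some group the sum is less than $T/M<1/8N$. Each term is at least $-O(1/A)$ by (1.3.3). So all four terms of this group have absolute value less than $1/8N$.

Put $z=J_\ka/2M\les2R/\de$. We have $\be_{s,i}(\nu)\equiv b_{k_s^0,i}$ mod $\Z$. Using (2.1.1) for the group just found, we see that for $s=1,2$ both
$$z\,\frac{k_s}N-\frac{k_s^0}N\qquad\text{and}\qquad z\Bigl(1-\frac{k_s}N\Bigr)+\frac{k_s^0}N$$
are within $1/8N$ of an integer. Adding them shows that $z$ is within $1/4N$ of an integer $z_0\in[0,T]$. Then $(z_0k_s-k_s^0)/N$ is within $3/8N$ of an integer, that is,
$$z_0k_s\equiv k_s^0\pmod N\qquad(s=1,2).$$
Since $k_2^0$ is prime to $N$, so is $z_0$. As $T!$ divides $N$, this forces $z_0=1$. Hence $\ka=\ka^0$, and (2.4.1) gives
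$$\tau\ges J_\ka\ep_\ka\ges\bigl(1-\tfrac1{4N}\bigr)\bigl(\al-\tfrac12\bigr)-O(1/A)>\al-1,$$
because $\al\les R<N$. This contradicts $\tau\les\al-1$.\qed

\hd{2.5.~Proof of Theorems~1 and 2.} By Propositions~2.3 and 2.4, for $\ep\les\be\les R+1$ the annihilator of $L_\be$ in the dual of $H_{f_0,\be}$ has the basis
$$\{\ga_{\ka_i}\mid\al_i\in\be+\Z_{>0}\}.$$
This set is empty for $\be\ges R$. Since $L_\be\supset L_{\be-1}$, the description holds for all $\be\ges\ep$. Therefore
$$\dim L_\al/L_{\al-1}=\#\{i\mid\al_i=\al\}\qquad(\al\ges1+\ep).$$
Moreover $\Nc$ vanishes on this quotient, because the $\ga_{\ka_i}$ kill its image. By (1.1.1), the germ of $f$ at $0$ has the required $b$-exponents, and the corresponding roots are simple.

Add to $f$ a general homogeneous polynomial of sufficiently large degree. By finite determinacy the isomorphism class of the germ does not change. By Bertini's theorem the new hypersurface is smooth outside $0$, so its global and local Bernstein-Sato polynomials coincide. Theorem~2 is thus proved.

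For Theorem~1, write $p(s)=\prod_i(s+\al_i)$, and decrease $\ep$ so that $1+\ep<\al_i$ for all $i$. Theorem~2 gives polynomials $f_i$ with $b_{f_i}(s)=(s+\al_i)c_i(s)$, where the roots of $c_i(s)$ lie in $(-1-\ep,0)$. By (1), the product of the $f_i$ in disjoint sets of variables has the required property.\qed

\hd{2.6.~Proof of Theorem~3.} Take a single polynomial (1.3.2) with $N=2$, $m=n-2$, and $a_i\ges A\gg0$. Let $f=F+\sum_hw^{E_h}vh$, where $h$ runs over the monomials in $x_1,\dots,x_m$ with $1<|h|\les1+1/A$. Here $e$ plays the role of $e_2$. Then $f$ is semi-weighted-homogeneous with lowest part $F$. The arguments of 2.2 apply with $R=n$ and without $\Psi$.

Let $\om$ be a reduced form, and let $j=j(\nu)$ be as in the proof of Proposition~2.3. For large $e$, the form $v^j\om$ is divisible by a product of $j$ of the added terms, and
$$\deg(v^j\om)-j<1+\tfrac94+O(1/A)<5.$$
By Lemma~1.3b, the annihilator of $L_\be$ is contained in $\C\ga_1$ for $\be\ges4$. We have $\ga_1(\om^1)\ne0$ and $\deg\om^1=n/2$.

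It remains to see that $\ga_1$ kills $L_{n/2-1}$. Suppose $\ga_1(v^j\om)\ne0$ for a monomial form $\om$ with $\deg(v^j\om)-j<n/2$. By Lemma~1.3a and (1.3.3) we get $W=O(1)$, and then $\be_i\ges-O(1/A)$ for $i\ges1$. These $\be_i$ belong to $\frac12+\Z$, so they are at least $\frac12$. Lemma~1.3a now gives $\deg(v^j\om)-j\ges1+m/2=n/2$, a contradiction. Theorem~3 follows from (1.1.1).\qed

\hd{Remark~2.6.} The polynomial in Theorem~2 has $4M+8$ variables, and we have not tried to make this number small. We do not know whether the interval $(-1-\ep,0)$ in Theorem~1 can be replaced by $[-1,0)$. We also do not know whether multiple roots of $b_f(s)$ can be prescribed for isolated singularities.

\bigskip
\end{document}
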